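# Learning with tropical kernels: minimax regression in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression in a reproducing kernel Hilbert space can be carried out efficiently, with an error governed by the spectrum of the kernel. In the range of a tropical kernel, least squares is nonconvex and even recognizing a local minimum is NP-hard. We prove that tropical regression is nevertheless tractable. For every kernel with $K$ columns, a one-pass algorithm running in time nearly linear in $nK$ returns a max-plus combination of the columns whose $L^1$ risk is minimax up to logarithmic factors. This holds simultaneously for all design distributions. The risk is characterized by a tropical analogue of the leverage function and, for the worst design, by tropical singular values. The choice of loss matters: under the hypergraphic planted clique conjecture, the theorem fails in $L^q$ for every $q>1$. We apply these results to max-plus linear dynamical systems and to the recovery of a value function from noisy measurements.

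## 1. Introduction

**Context.** Aubin-Frankowski and Gaubert (2022) proposed the ranges of max-plus kernels as the tropical counterpart of reproducing kernel Hilbert spaces (RKHSs). These ranges include spaces of convex, semiconvex and Lipschitz functions, as well as value functions of optimal control problems. They established analogues of Aronszajn's theorem and of the representer theorem, which make regression a finite-dimensional problem, and raised the question of the applications and computational use of the theory.

In the Hilbertian case, the finite-dimensional problem is a linear system, and its solution attains optimal statistical rates under standard spectral assumptions (Caponnetto and De Vito, 2007). The tropical problem is much less favourable. Hook (2019) showed that deciding whether a point is a local minimum of max-plus least squares is NP-hard. He gave an exact algorithm of exponential cost and a Newton-type method with no convergence guarantee. This leaves open whether a general tropical kernel can be used to learn from noisy data both efficiently and optimally.

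**Main results.** Let $b:\mathscr X\times\{1,\dots,K\}\to\mathbb R\cup\{-\infty\}$ be a measurable kernel with a finite entry in each row. We consider the image of the unit cube under the associated operator,
$$\mathcal F=\{Ba\mid a\in[0,1]^K\},\qquad Ba=\max_k\,[b(\cdot,k)+a_k].$$
Other cubes reduce to this one by translating and rescaling. We observe independent pairs
$$Y_t=f(X_t)+\xi_t,\qquad X_t\sim P,\quad \xi_t\sim\mathcal N(0,\sigma^2),\tag{1}$$
where $\xi_t$ is independent of $X_t$, and both $f\in\mathcal F$ and $P$ are unknown. Our benchmark is the minimax risk
$$R_n=\inf_{\tilde f}\ \sup_{f\in\mathcal F}\ \mathbb E\|\tilde f-f\|_{L^1(P)}.$$
The infimum runs over all estimators based on $n$ observations, including those that know $P$ and have unlimited computing time.

**Theorem 1.1 (Tropical analogue of kernel ridge regression).** *Let $n\ge2$, $\sigma>0$ and $\Lambda_\sigma=\log\big(30nK/\min(\sigma,1)\big)$. There is a randomized estimator $\hat f\in\mathcal F$ such that, for every kernel $b$ and every distribution $P$,*
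$$\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|_{L^1(P)}\le C\Lambda_\sigma^3\,R_n,$$
*where $C$ is a universal constant. The estimator uses $n'=n$ observations if $\sigma\ge1$, and $n'\le3\Lambda_\sigma n$ if $\sigma<1$. It is computed from $\sigma$, the responses and the matrix $[b(X_t,k)]$ in $O(n'K\log^3n)$ arithmetic operations.*

No symmetry, positivity, regularity or boundedness of $b$ is required. For $\sigma<1$ one may also keep $n'=n$, at the price of a factor $1/\sigma$ in the bound.

The proof rests on one quantity, the *tropical leverage* $\omega(\delta)$. It measures how far a function of $\mathcal F$ can be raised pointwise by perturbations of $L^2$ norm at most $\delta$. We show that $\omega$ controls the number of columns needed at each scale (Proposition 3.1), bounds the risk of every estimator from below (Corollary 4.2), and bounds the risk of $\hat f$ from above (Theorem 5.3). For $\sigma\ge1$ and $\delta_n=\sigma\sqrt{2\Lambda_\sigma/n}$, this gives
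$$\frac{\omega(\delta_n)}{32\Lambda_\sigma}\ \le\ R_n\ \le\ C\,\omega(\delta_n)\log n.\tag{2}$$
Theorem 5.3 needs only a second moment of the noise and allows a misspecified model.

Two further results complete the picture. Theorem 6.2 expresses the worst-case leverage through the minors of $b$, within a factor $4$. Theorem 7.1 shows, under a standard hardness conjecture, that Theorem 1.1 cannot hold for any $L^q$ loss with $q>1$.

**Related work.** Max-plus fitting in the uniform norm is solved by residuation (Butkovič, 2010), but that solution does not average out noise. Noisy data have been treated by nonconvex programming in system identification (Farahani et al., 2014; Hook, 2019), and by several algorithms for tropical curve fitting (Maragos et al., 2021; Kordonis and Maragos, 2026). Tsilivis et al. (2020) name the statistical behaviour of tropical estimators under noise as a topic for future work. We know of no earlier polynomial-time estimator with nearly optimal risk for general kernels.

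The closest learning result is due to Kearns and Schapire (1994). They learn probabilistic decision lists with decreasing probabilities from polynomially many samples, which corresponds to kernels with values in $\{0,-\infty\}$. For convex regression in fixed dimension, Kur and Putterman (2022) obtain nearly minimax rates in polynomial time. Their result concerns the squared loss and is not implied by ours. Minimax risks of general classes are characterized by metric entropy (Yang and Barron, 1999), but the corresponding estimators are not efficient. The quantity $\omega$ is related to the modulus of Donoho and Liu (1991) and to the localized envelopes of Han and Wellner (2018).

Several ingredients are borrowed. Our algorithm extends the Winnow rule of Littlestone (1988) to real-valued predictions. Its second-order correction follows Cesa-Bianchi et al. (2007) and Chen et al. (2021), and its treatment of heavy tails follows Catoni (2012). The lower bound combines Assouad's method (see Tsybakov, 2009) with the exponential shifts of Miller et al. (2013). Selecting max-plus generators was viewed as a facility location problem by Gaubert et al. (2011).

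Section 2 introduces the leverage. Sections 3 and 4 establish its approximation and lower-bound properties. Section 5 constructs the estimator and proves Theorem 1.1. Sections 6 and 7 deal with worst-case designs and with other losses, and Section 8 contains the applications.

## 2. Tropical regression preliminaries

**Notations:** We write $[K]=\{1,\dots,K\}$, $u^+=\max(u,0)$, $b_k=b(\cdot,k)$ and $\|\cdot\|_q=\|\cdot\|_{L^q(P)}$. We set $\Lambda=\log(30nK)$. Unless stated otherwise, $C$ denotes a universal constant that may change from line to line. Operations on real numbers, rounding and random draws have unit cost.

The function $B0=\max_kb_k$ is known and finite. Subtracting it from the columns and from the responses changes no risk. We therefore assume that the kernel is *normalized*, meaning that $\max_kb_k=0$. Then $\mathcal F$ consists of $[0,1]$-valued functions and contains the constants in $[0,1]$.

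The set $\mathcal F$ is not convex in general. In place of convexity we use the following property, which is checked on the coefficients:
$$f,h\in\mathcal F,\ t\ge0,\ c\le1\quad\Longrightarrow\quad\max(h,f-t)\in\mathcal F\ \text{ and }\ \max(h,b_k+c)\in\mathcal F.\tag{3}$$

**Definition 2.1.** For $h\in\mathcal F$ and $\delta>0$, set
$$\Pi_\delta h(x)=\sup\{f(x)\mid f\in\mathcal F,\ \|f-h\|_2\le\delta\}.$$
The *tropical leverage* of $(b,P)$ is
$$\omega(\delta)=\sup_{h\in\mathcal F}\ \sup_{t>0}\ t\,P(\Pi_\delta h-h\ge t).$$

The function $\omega$ is nondecreasing and at most $1$. Taking $h=0$ and constant perturbations gives $\omega(\delta)\ge\min(\delta,1)$.

**Lemma 2.2.** *For every $h\in\mathcal F$ and $\delta>0$, there are functions $g_k=b_k+c_k$, with $c_k\in[0,1]$, such that $\Pi_\delta h=\max_kg_k$ and*
$$P(g_k>h+t/2)\le4\delta^2/t^2\qquad\text{for all }k\in[K],\ t>0.$$

*Proof.* Let $c_k$ be the largest $c\in[0,1]$ such that $\|(b_k+c-h)^+\|_2\le\delta$. It exists by continuity, since $b_k\le0\le h$. If $\|Ba-h\|_2\le\delta$, then $a_k\le c_k$ for all $k$, so $\Pi_\delta h\le\max_kg_k$. Conversely, $\max(h,g_k)$ belongs to $\mathcal F$ and lies within distance $\delta$ of $h$. The last claim is Chebyshev's inequality. ∎

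Table 1 lists the Hilbertian counterparts of the objects studied below. There, $\mu_r$ denotes the eigenvalues of the kernel integral operator.

| Concept | Hilbertian kernel | Tropical kernel | Reference |
|---|---|---|---|
| model | unit ball of the RKHS | $B([0,1]^K)$ | (1) |
| leverage | $\sup\{f(x):\Vert f\Vert_{\mathscr H}\le1,\ \Vert f\Vert_2\le\delta\}$ | $\Pi_\delta h(x)-h(x)$ | Def. 2.1 |
| compression | spectral truncation | multiscale covering | Prop. 3.1 |
| estimator | ridge regression | quantile Winnow | Def. 5.1 |
| spectral formula | $\big(\sum_r\min(\mu_r,\delta^2)\big)^{1/2}$ | $\max_r\min(s_r,\delta\sqrt r)$ | Thm. 6.2 |

*Table 1. Regression with Hilbertian and tropical kernels.*

## 3. A multiscale representer theorem

The representer theorem of Aubin-Frankowski and Gaubert (2022, Corollary 7.2) uses one column per data point. In the presence of noise, we need to know how many columns matter and how precisely their coefficients must be known. The leverage answers both questions.

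**Proposition 3.1.** *Let $J\ge1$, $\delta=2^{-J}$, $\varepsilon_j=2^j\delta$ and $f=Ba\in\mathcal F$. There are sets $S_1,\dots,S_J\subset[K]$ such that*
$$|S_j|\le\frac{2\,\varepsilon_j\,\omega(\delta)}{\delta^2}\qquad\text{and}\qquad\|f-\underline f\|_1\le6J\,\omega(\delta),$$
*where $\underline f=\max\big(0,\ \max_{j\in[J],\,k\in S_j}[b_k+a_k-\varepsilon_j]\big)$.*

*Proof.* Write $g_k=b_k+a_k$ and $\omega=\omega(\delta)$. We select columns greedily, in phases $j=1,\dots,J$. At any moment, $h$ denotes the maximum of $0$ and of the functions $g_k$ selected so far. Thus $h\in\mathcal F$ and $h\le f$.

In phase $j$, as long as some $k$ satisfies
$$P\big(g_k>f-\varepsilon_j\ \text{ and }\ f-h\ge\varepsilon_j\big)>4^{-j},\tag{4}$$
we add it to $S_j$ and update $h$. Let $h_j$ be the function $h$ at the end of phase $j$, and let $h_0=0$. Each selection lowers $P(f-h\ge\varepsilon_j)$ by more than $4^{-j}$. Hence
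$$|S_j|\le4^j\,P(f-h_{j-1}\ge\varepsilon_j).\tag{5}$$

We claim that
$$P(f-h_j\ge2\varepsilon_j)\le\omega/\varepsilon_j,\qquad0\le j\le J.\tag{6}$$
For $j=0$, this follows from $\omega\ge\delta$. For $j\ge1$, set $h'=\max(h_j,f-2\varepsilon_j)\in\mathcal F$. The function $(g_k-\varepsilon_j-h')^+$ is at most $\varepsilon_j$. It is positive only where $g_k>f-\varepsilon_j$ and $f-h_j>\varepsilon_j$. Since (4) fails at the end of the phase, its $L^2$ norm is at most $2^{-j}\varepsilon_j=\delta$.

By (3), it follows that $\Pi_\delta h'\ge g_k-\varepsilon_j$ for every $k$, that is, $\Pi_\delta h'\ge f-\varepsilon_j$. On the set $\{f-h_j\ge2\varepsilon_j\}$ we have $h'=f-2\varepsilon_j$, and therefore $\Pi_\delta h'-h'\ge\varepsilon_j$. The definition of $\omega$ now gives (6).

Combining (5) with (6) at index $j-1$ yields the bound on $|S_j|$. Finally $h_j-\varepsilon_j\le\underline f\le f$, so $P(f-\underline f\ge3\varepsilon_j)\le\omega/\varepsilon_j$. Integrating this tail bound,
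$$\|f-\underline f\|_1\le3\delta+\sum_{j=0}^{J-1}3(\varepsilon_{j+1}-\varepsilon_j)\frac{\omega}{\varepsilon_j}\le6J\omega.\qquad∎$$

## 4. The leverage bounds the risk of every estimator

Suppose that each column can be raised without being detected. The resulting perturbations may overlap heavily, so they do not directly form a hypercube. Shifting the coefficients at random separates them.

**Lemma 4.1.** *Let $h\in\mathcal F$, $t>0$ and $\ell\ge\log(30K)$. Let $g_k=b_k+c_k$, with $c_k\le1$, satisfy $P(g_k>h+t/2)\le p$ for all $k\in[K]$. Assume that either $np\le1/2$ or $npt^2\le4\sigma^2\ell^2$. Then*
$$t\,P\big(\max_kg_k\ge h+t\big)\le32\,\ell\,R_n.$$

*Proof.* Set $U=\{\max_kg_k\ge h+t\}$ and $\gamma=t/(2\ell)$. Draw independent standard exponential variables $E_k$, and define
$$u_k=g_k-t+\gamma E_k,\qquad A_k=\{x\in U\mid u_k(x)\ge u_l(x)+\gamma\ \text{ for all }l\ne k\}.$$
On $U$ we have $\max_ku_k\ge h\ge0$. In particular this maximum is finite, so the sets $A_k$ are disjoint.

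Fix $x\in U$ and $k$ with $b_k(x)$ finite. We have $\Pr(E_k\ge z+1)\ge e^{-1}\Pr(E_k\ge z)$ for all $z\in[-\infty,\infty)$. Conditioning on the other variables therefore gives
$$\Pr(x\in A_k)\ge e^{-1}\Pr\big(u_k(x)=\max_lu_l(x)\big).$$
Summing over $k$, the point $x$ lies in some $A_k$ with probability at least $e^{-1}$. Moreover $\Pr(\max_kE_k>\ell-1)\le e/30$, and $e^{-1}-e/30>1/4$. We can thus fix a realization for which
$$\max_kE_k\le\ell-1\qquad\text{and}\qquad\sum_kP(A_k)\ge P(U)/4.$$

For $\theta\in\{0,1\}^K$, let $f_\theta=\max\big(h,\max_k[u_k+\gamma\theta_k]\big)$. Since $u_k+\gamma\le g_k-t/2$, property (3) gives $f_\theta\in\mathcal F$. On $A_k$ we have $f_\theta=u_k+\gamma\theta_k$.

Let $\theta$ and $\theta'$ differ only in coordinate $k$. Then $|f_\theta-f_{\theta'}|\le\gamma$, and the two functions agree outside $\{g_k>h+t/2\}$. We check that the two laws of the sample are within total variation distance $1/2$. Under the first assumption, the sample meets this set with probability at most $np\le1/2$. Under the second, the Kullback–Leibler divergence is at most $np\gamma^2/(2\sigma^2)\le1/2$, and Pinsker's inequality applies.

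Consequently, every estimator $\tilde f$ satisfies
$$\mathbb E_\theta\int_{A_k}|\tilde f-f_\theta|\,dP+\mathbb E_{\theta'}\int_{A_k}|\tilde f-f_{\theta'}|\,dP\ge\frac\gamma2P(A_k).$$
Averaging over $\theta$ and summing over $k$, we obtain $R_n\ge\frac\gamma4\sum_kP(A_k)\ge tP(U)/(32\ell)$. ∎

**Corollary 4.2.** *For every $\ell\ge\log(30K)$, we have $\omega(\sigma\ell/\sqrt n)\le32\,\ell\,R_n$.*

*Proof.* Apply Lemma 4.1 to the functions of Lemma 2.2, with $\delta=\sigma\ell/\sqrt n$ and $p=4\delta^2/t^2$. ∎

## 5. An efficient estimator: predicting with weighted quantiles

Rather than searching for the vector $a$, we maintain weights on a family of shifted columns. The prediction at $x$ is the level above which there lies one unit of weight. Only the functions reaching that level are updated.

### 5.1. An inequality for arbitrary sequences of inputs

In this subsection the pairs $(X_t,Y_t)_{t\in[n]}$ may be dependent. Let $\mathbb E_t$ denote the expectation given $X_t$ and the earlier pairs. We assume that $\mathbb E_tY_t^2\le v$ for a known $v\ge1$, and we set $m_t=\mathbb E_tY_t$.

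Consider $N$ *experts*. Each expert $e$ consists of a measurable function $g_e:\mathscr X\to[0,1]$ and a margin $\varepsilon_e\in(0,1]$. Its learning rate is $\eta_e=\varepsilon_e/(20v)$. Let $\pi(0)=0$ and $\pi(z)=2^{\lfloor\log_2z\rfloor-1}$ for $z>0$, so that $z/4\le\pi(z)\le z/2$.

**Definition 5.1 (Quantile Winnow).** Start from the weights $w_e=\eta_e/N$. In round $t$, perform the following steps.

i) With the current weights, define
$$F_t(x)=\min\Big\{z\ge0\ \Big|\sum_{e:\,g_e(x)>z}w_e\le1\Big\},\qquad Q_t(x)=\sum_ew_e\,\big(g_e(x)-F_t(x)\big)^+.$$

ii) Write $F=F_t(X_t)$ and $g_e=g_e(X_t)$. Set $\alpha_e=1$ if $g_e>F$, and $\alpha_e=0$ if $g_e<F$ or $g_e=0$. If $F>0$, give the experts with $g_e=F$ the common value $\alpha_e\in[0,1]$ for which $\sum_e\alpha_ew_e=1$.

iii) For each $e$ with $\alpha_e>0$, multiply $w_e$ by
$$\rho_e=1+z_e+z_e^2-4v\alpha_e^2\eta_e^2,\qquad\text{where }z_e=\alpha_e\eta_e\big(Y_t-F-\pi(g_e-F)\big).$$

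Step ii) is well defined: when $F>0$, its minimality implies that the experts with $g_e\ge F$ have total weight greater than $1$. The weights remain positive, because $1+z+z^2\ge3/4$ and $4v\eta_e^2\le1/100$ give $\rho_e\ge1/2$.

**Proposition 5.2.** *Let $S$ be a fixed set of experts such that, almost surely, for all $t$ and all $e\in S$,*
$$g_e(X_t)>0\quad\Longrightarrow\quad g_e(X_t)+\varepsilon_e\le m_t.\tag{7}$$
*Set $h=\max(0,\max_{e\in S}g_e)$. Then*
$$\sum_{t=1}^n\mathbb E\Big[|F_t(X_t)-m_t^+|+\tfrac14Q_t(X_t)\Big]\le2\sum_{t=1}^n\mathbb E\big[m_t^+-h(X_t)\big]+1+\sum_{e\in S}\frac{4\log(N/\eta_e)+2}{\eta_e}.$$

*Proof.* We use the potential $\Phi=\Phi'-4\Phi''$, where
$$\Phi'=\sum_e\frac{w_e}{\eta_e},\qquad\Phi''=\sum_{e\in S}\frac{\log w_e}{\eta_e}.$$
Fix a round and denote increments by $\Delta$. We omit the index $t$ and the argument $X_t$. For an expert with $\alpha_e>0$, write $\pi_e=\pi(g_e-F)$. Since $F+\pi_e\in[0,1]$ and $(\sqrt v+1)^2\le4v$,
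$$\mathbb E_tz_e=\alpha_e\eta_e(m-F-\pi_e),\qquad\mathbb E_tz_e^2\le4v\alpha_e^2\eta_e^2.\tag{8}$$

*The first part of the potential.* By (8), $\mathbb E_t\rho_e\le1+\mathbb E_tz_e$. The mass $\sum_e\alpha_ew_e$ equals $1$ if $F>0$, and is at most $1$ if $F=0$. In both cases,
$$\mathbb E_t\Delta\Phi'\le\sum_{e:\,\alpha_e>0}\alpha_ew_e(m-F-\pi_e)\le m^+-F-Q/4.\tag{9}$$

*The second part of the potential.* For all real $z$ we have $\log(1+z+z^2)\ge z-z^2/2$. Indeed $e^z\le1+z+z^2$ for $z\le1$, while for $z\ge1$ the left side exceeds $1/2$ and the right side does not. As the logarithm is $2$-Lipschitz on $[1/2,\infty)$, (8) gives
$$\frac{\mathbb E_t\log\rho_e}{\eta_e}\ge\alpha_e(m-F-\pi_e-10v\eta_e)=\alpha_e\big(m-F-\pi_e-\varepsilon_e/2\big).$$
If $e\in S$ and $\alpha_e>0$, then $g_e>0$, so $m\ge g_e+\varepsilon_e$ by (7). Since $\pi_e\le(g_e-F)/2$, the last display is at least $\alpha_e(g_e-F)/2=(g_e-F)^+/2$. Experts with $\alpha_e=0$ keep their weight and have $(g_e-F)^+=0$. Summing over $S$,
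$$\mathbb E_t\Delta\Phi''\ge(h-F)^+/2.\tag{10}$$

*Conclusion.* By (7), $h\le m^+$, whence $(h-F)^+\ge(m^+-F)^+-(m^+-h)$. Combining (9) and (10) with the identity $u-2u^+=-|u|$, we get
$$\mathbb E_t\Delta\Phi\le-|m^+-F|-Q/4+2(m^+-h).$$
Initially, $\Phi=1+\sum_{e\in S}4\log(N/\eta_e)/\eta_e$. At all times, $\Phi\ge-\sum_{e\in S}2/\eta_e$, because $w-4\log w\ge-2$ for $w>0$. It remains to take expectations and sum over the rounds. ∎

### 5.2. An oracle inequality in the range of the kernel

Let $\delta=2^{-J}$ be the largest power of two not exceeding $\min(1,\sqrt{v\Lambda/n})$. If $J=0$, set $\hat F=\hat f=0$. Otherwise, run Definition 5.1 with the experts
$$e=(k,c,j)\in[K]\times(\delta\mathbb Z\cap[0,1])\times[J],\qquad g_e=\big(\delta\lfloor b_k/\delta\rfloor+c\big)^+,\qquad\varepsilon_e=2^j\delta.$$
Draw $T$ uniformly in $[n]$ and set $\hat F=F_T$.

The function $\hat F$ need not belong to $\mathcal F$, so we round it. Retain each expert independently with probability $\min(1,w_e\log n)$, using the weights at the start of round $T$. Let $\hat a_k$ be the largest offset $c$ among the retained experts with column $k$, or $0$ if there is none. Our estimator is $\hat f=B\hat a\in\mathcal F$.

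**Theorem 5.3.** *Let $(X_t,Y_t)_{t\in[n]}$ be i.i.d., with $X_t\sim P$ and $\mathbb E[Y_t^2\mid X_t]\le v$. Let $m(x)=\mathbb E[Y_t\mid X_t=x]$. For every $f\in\mathcal F$ with $f\le m^+$,*
$$\mathbb E\|\hat F-m^+\|_1\le C\big(\|m^+-f\|_1+\omega(\delta)\log n\big),$$
$$\mathbb E\|\hat f-m^+\|_1\le C\log n\,\big(\|m^+-f\|_1+\omega(\delta)\log n\big).$$
*The vector $\hat a$ can be computed in $O(nK\log^3n)$ operations.*

The best choice of $f$ is the greatest element of $\mathcal F$ below $m^+$. The approximation error is thus measured by the tropical projection, which takes the place of the orthogonal one.

*Proof.* If $J=0$, the claims follow from $\omega(1)=1$. Assume $J\ge1$, and write $\omega=\omega(\delta)$. Then $v<n$ and $\delta^2>v\Lambda/(4n)$. It follows that
$$J\le C\log n,\qquad\log(N/\eta_e)\le C\Lambda,\qquad1/n\le2\delta\le2\omega.$$

*The predictor $\hat F$.* Write $f=Ba$, and take $S_1,\dots,S_J$ and $\underline f$ from Proposition 3.1. For each $k\in S_j$ with $a_k\ge2^j\delta$, put in $S$ the expert $(k,\ \delta\lfloor a_k/\delta\rfloor-2^j\delta,\ j)$. The other indices do not contribute to $\underline f$, since $b_k\le0$.

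Wherever such an expert is positive, $g_e+\varepsilon_e\le b_k+a_k\le f\le m^+$, and then $m^+=m$. Hence (7) holds. The two roundings lose at most $2\delta$, so $h\ge\underline f-2\delta$ and
$$\|m^+-h\|_1\le\|m^+-f\|_1+8J\omega.$$
Furthermore,
$$\frac1n\sum_{e\in S}\frac1{\eta_e}\le\frac{20v}n\sum_{j=1}^J\frac{|S_j|}{2^j\delta}\le\frac{40vJ\omega}{n\delta^2}\le\frac{160J\omega}\Lambda.$$
The point $X_t$ is independent of the functions $F_t$ and $Q_t$. Dividing Proposition 5.2 by $n$ therefore gives
$$\mathbb E\|F_T-m^+\|_1+\tfrac14\mathbb E\|Q_T\|_1\le2\|m^+-f\|_1+CJ\omega.\tag{11}$$

*The rounding.* Condition on the weights of round $T$. Let $\hat g$ be the maximum of $0$ and of the retained functions $g_e$, so that $0\le\hat f-\hat g\le\delta$. Bounding a maximum by a sum, we have for every $x$
$$\mathbb E\big(\hat g(x)-F_T(x)\big)^+\le Q_T(x)\log n.$$
If $F_T(x)>0$, the experts with $g_e(x)\ge F_T(x)$ have total weight greater than $1$. They are all discarded with probability at most $1/n$, so $\mathbb E(F_T(x)-\hat g(x))^+\le1/n$. Together with (11), this proves the second inequality.

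*The cost.* For each of the $KJ$ pairs $(k,j)$, store the $2^J+1=O(\sqrt n)$ weights, ordered by $c$, in a segment tree. Such a tree returns the sum over an interval, or multiplies an interval by a scalar, in $O(\log n)$ operations.

The value $F_t(X_t)$ lies in $\delta\mathbb Z\cap[0,1]$. Bisection finds it in $O(J)$ steps, each using one interval sum per tree. Within a tree, the updated experts form $O(J)$ intervals on which $\rho_e$ is constant, because $\pi$ takes dyadic values. One round thus costs $O(KJ^2\log n)$ operations. Initialization and rounding cost $O(N)=O(K\sqrt n\log n)$. ∎

### 5.3. Proof of Theorem 1.1

**The case $\sigma\ge1$.** Apply Theorem 5.3 with $m=f$ and $v=2\sigma^2$. We have $\delta\le\sigma\sqrt{2\Lambda/n}\le\sigma\Lambda/\sqrt n$. Corollary 4.2 with $\ell=\Lambda$ then gives both the theorem and (2).

For $\sigma<1$, the same argument with $v=2$ and $\ell=\Lambda/\sigma$ gives the bound $C\sigma^{-1}\Lambda^3R_n$ from $n$ observations. We now remove the factor $1/\sigma$, by first using residuation to confine the problem to a cube whose side is comparable to the noise.

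**The case $\sigma<1$.** Set $\tau=3\sigma\sqrt{\Lambda_\sigma}$. Corollary 4.2 with $\ell=22\Lambda_\sigma$, and the bound $\omega(\delta)\ge\min(\delta,1)$, give
$$\sigma/n\le\omega\big(5\tau\sqrt{2\Lambda/n}\big)\le C\Lambda_\sigma R_n.\tag{12}$$
If $5\tau>1$, Theorem 5.3 with $v=2$ and (12) conclude the proof. Assume therefore that $5\tau\le1$, and write $f=Ba$.

*First stage.* From $n_1=\lceil2n\Lambda_\sigma\rceil$ observations, compute
$$\bar a_k=\min\Big(1,\ \min_{t\le n_1}\big[Y_t+\tau-b_k(X_t)\big]^+\Big),\qquad\bar f=B\bar a.$$
Consider the event $\Omega$ on which the following two properties hold:

- $|\xi_t|\le\tau$ for all $t\le n_1$;
- for all $k\in[K]$ and $s\in\mathbb R$, the set $\{b_k+s>f+2\tau\}$ contains a sample point whenever its mass exceeds $1/(2n)$.

The first property fails with probability at most $2n_1e^{-9\Lambda_\sigma/2}$. For fixed $k$, the sets in the second property are nested. Those of mass greater than $1/(2n)$ thus contain a common set of mass at least $1/(2n)$, which the sample misses with probability at most $e^{-\Lambda_\sigma}$. Altogether $\Pr(\Omega^c)\le\sigma/n$. Our output will always lie in $\mathcal F$, so $\Omega^c$ contributes at most $\sigma/n$ to the risk.

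We now condition on a first-stage sample in $\Omega$. Then $\bar a\ge a$, and $b_k+\bar a_k\le f+2\tau$ at every sample point. Hence $P(b_k+\bar a_k>f+2\tau)\le1/(2n)$ for all $k$. Lemma 4.1 with $h=f$ gives $P(\bar f-f\ge t)\le32\Lambda_\sigma R_n/t$ for $t\ge4\tau$.

Set $c_k=(\bar a_k-5\tau)^+$ and $f'=\max(f,Bc)$. Since $Bc=(\bar f-5\tau)^+$,
$$\|f'-f\|_1=\int_{5\tau}^1P(\bar f-f>t)\,dt\le32\Lambda_\sigma^2R_n.\tag{13}$$

*Second stage.* The function $f'=B\max(a,c)$ belongs to $\mathcal F'=B(c+[0,5\tau]^K)$, which is a subset of $\mathcal F$. The set $(\mathcal F'-Bc)/(5\tau)$ is the model associated with the normalized kernel $b'_k=(b_k+c_k-Bc)/(5\tau)$. Its leverage $\omega'$ therefore satisfies $5\tau\,\omega'(\delta)\le\omega(5\tau\delta)$.

Run the estimator of Theorem 5.3 for $b'$ on $n$ fresh observations, with the responses
$$Y'=\frac{\max\big(Y-Bc(X),\,-\tau\big)}{5\tau}.$$
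Set $u=f-Bc\le5\tau$. We have $|Y'|\le1+|\xi|/(5\tau)$, so $v=2$ is admissible. The regression function $m'$ of $Y'$ satisfies
$$u\le5\tau m'=\mathbb E_\xi\max(u+\xi,-\tau)\le u^++\mathbb E(-\tau-\xi)^+\le u^++\sigma/n.$$
As $u^+=f'-Bc$, this yields $0\le5\tau(m')^+-(f'-Bc)\le\sigma/n$.

Multiply the output by $5\tau$ and add $Bc$, to obtain $\hat f\in\mathcal F'$. By Theorem 5.3,
$$\mathbb E\|\hat f-f'\|_1\le C\log n\,\Big(\frac\sigma n+\omega\big(5\tau\sqrt{2\Lambda/n}\big)\log n\Big).$$
With (12) and (13), the risk is at most $C\Lambda_\sigma^3R_n$. We used $n_1+n\le3\Lambda_\sigma n$ observations, and the first stage costs $O(n_1K)$ operations. ∎

## 6. Worst-case designs and tropical singular values

When nothing is known about $P$, the leverage can be read on the minors of the kernel.

**Definition 6.1.** The $r$-th *tropical singular value* $s_r$ of a normalized kernel is the supremum of the $\varepsilon>0$ for which there are points $x_1,\dots,x_r$ and functions $g_i=b_{k_i}+c_i$, with $c_i\in[0,1]$, such that
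$$g_i(x_i)\ge\varepsilon\qquad\text{and}\qquad g_i(x_i)\ge g_j(x_i)+\varepsilon\quad\text{for all }j\ne i.\tag{14}$$
We set $s_r=0$ if there is no such $\varepsilon$.

The matrix $[g_j(x_i)-g_i(x_i)]$ then vanishes on the diagonal and is at most $-\varepsilon$ elsewhere. Symmetry aside, this is a strict version of the normal form of tropical positive semidefinite kernels (Aubin-Frankowski and Gaubert, 2022, Lemma 3.2).

**Theorem 6.2.** *For every $\delta>0$,*
$$\max_r\min(s_r,\delta\sqrt r)\ \le\ \sup_P\,\omega(\delta)\ \le\ 4\max_r\min(s_r,\delta\sqrt r).$$

*Proof.* Assume (14). Let $P$ be uniform on the points $x_i$, and set $h=\max(0,\max_jg_j-\varepsilon)\in\mathcal F$ and $t=\min(\varepsilon,\delta\sqrt r)$. The function $\max(h,g_i-\varepsilon+t)\in\mathcal F$ exceeds $h$ by $t$ at $x_i$, and agrees with $h$ at the other points $x_j$. Its distance to $h$ is $t/\sqrt r\le\delta$. Hence $\Pi_\delta h-h\ge t$ almost everywhere, and $\omega(\delta)\ge t$.

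Conversely, fix $P$, $h$ and $t$ such that $U=\{\Pi_\delta h-h\ge t\}$ has mass $p>0$. Let $g_k$ be the functions of Lemma 2.2, and set $\beta=4\delta^2/(t^2p)$. Draw $M=\lceil1/(2\beta)\rceil$ independent points $x_i$ from $P$ conditioned on $U$. For each of them, let $k_i$ be the first index with $g_{k_i}(x_i)\ge h(x_i)+t$.

Delete $x_i$ if $g_{k_j}(x_i)>h(x_i)+t/2$ for some $j\ne i$. By Lemma 2.2, this happens with probability at most $(M-1)\beta\le1/2$. In some realization, $r\ge M/2\ge1/(4\beta)$ points therefore survive. They satisfy (14) with $\varepsilon=t/2$, and $\delta\sqrt r\ge t\sqrt p/4$. Thus $tp\le4\min(s_r,\delta\sqrt r)$. ∎

If (14) holds, the minor $[b(x_i,k_j)]$ has a unique optimal assignment. Hence $s_r=0$ when $r$ exceeds the tropical rank $r_0$ of $b$, in the sense of Develin et al. (2005). For $\sigma=1$, the risk of $\hat f$ is thus at most $C\log^2n\,\sqrt{r_0\Lambda/n}$ for every design.

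**Examples of models $\mathcal F$:** Let $\mathscr X$ be finite.

i) If $\mathscr X$ is a metric space and $b(x,y)=-d(x,y)$, then $\mathcal F$ is the set of $1$-Lipschitz functions with values in $[0,1]$.

ii) If $\mathscr X$ is partially ordered, take $b(x,y)=0$ for $x\succeq y$ and $-\infty$ otherwise. Then $\mathcal F$ is the set of nondecreasing functions with values in $[0,1]$. On a chain, $s_r=1/r$ for $r\le|\mathscr X|$, and one recovers the rate $n^{-1/3}$.

iii) If $\mathscr X\subset\mathbb R^d$, take one column for each trace of a half-space, equal to $0$ on the trace and to $-\infty$ elsewhere. Then $K=O(|\mathscr X|^d)$, and $\mathcal F$ is the nonconvex set of restrictions of $[0,1]$-valued quasiconvex functions.

## 7. Other losses: a computational obstruction

The functions of $\mathcal F$ take values in $[0,1]$, so $\|\hat f-f\|_q\le\|\hat f-f\|_1^{1/q}$. For $\sigma=1$, the $L^q$ risk of $\hat f$ is therefore at most $(K/n)^{1/(2q)}$, up to logarithms.

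Without a time limit one can do better. The model has a uniform $1/n$-net of size $(n+1)^K$, so its minimax squared $L^2$ risk is $O(K\log n/n)$ (Yang and Barron, 1999). This gives the exponent $\min(1/2,1/q)$ in $L^q$, which exceeds $1/(2q)$ whenever $1<q<\infty$.

We show that efficient estimators are unlikely to improve on $1/(2q)$. Consider the random $r$-uniform hypergraph on $K$ vertices in which each edge is present with probability $1/2$. The *hypergraphic planted clique conjecture* (see Luo and Zhang, 2020) implies that, for fixed $r\ge2$ and $\gamma>0$, no polynomial-time test detects with vanishing error a clique planted on $\lceil K^{1/2-\gamma}\rceil$ random vertices.

**Theorem 7.1.** *Let $1\le q<\infty$ and $A,\kappa>0$. Suppose that an estimator $\tilde f$, which can be computed and evaluated in polynomial time, satisfies*
$$\mathbb E\|\tilde f-f\|_q\le AK^An^{-1/(2q)-\kappa}$$
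*in model (1) with $\sigma=1$, for all $n$, $b$, $P$ and $f\in\mathcal F$. Then the hypergraphic planted clique conjecture is false.*

*Proof.* Take $\gamma=\min(1/4,\kappa/2)$ and an integer $r\ge\max(2,4A/\kappa)$. Let $\mathscr X$ be the set of $r$-subsets of $[K]$, with the uniform distribution, and set $n=\binom Kr$. Define $b(x,k)=0$ if $k\in x$ and $-\infty$ otherwise, so that $Ba(x)=\max_{k\in x}a_k$.

Let $\mu=(\log n)^{-2}$. For $W\subset[K]$, the function $f_W(x)=\mu\mathbf 1_{x\not\subset W}$ belongs to $\mathcal F$: take $a_k=0$ on $W$ and $a_k=\mu$ elsewhere. Given a hypergraph with planted set $W$, possibly empty, we simulate a sample from $f_W$. We use a rejection kernel, as in Brennan et al. (2018).

Draw $X_1,\dots,X_n$ independently and uniformly. With probability $1-o(1)$, no set is drawn more than $\log n$ times. For a set drawn $j\le\log n$ times, let $\varphi_0$ and $\varphi_\mu$ be the densities of $j$ independent unit-variance Gaussians with means $0$ and $\mu$. Draw its $j$ responses from $\varphi_0$ if the set is an edge. Otherwise draw them from the density proportional to $(2\varphi_\mu-\varphi_0)^+$, by rejection from $\varphi_\mu$ with acceptance probability at least $1/2$.

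If the set is contained in $W$, its responses have density $\varphi_0$. If it is not, it is an edge with probability $1/2$, independently of the others. The density of its responses is then within $L^1$ distance $\int(\varphi_0-2\varphi_\mu)^+$ of $\varphi_\mu$. Under $\varphi_0$, the variable $\log(\varphi_0/\varphi_\mu)$ is Gaussian with mean $j\mu^2/2$ and variance $j\mu^2\le(\log n)^{-3}$. This distance is therefore at most $\exp(-(\log n)^3/C)$ for large $n$. Summing over the sets, the simulated sample is within total variation $o(1)$ of model (1) with $f=f_W$.

When $|W|=\lceil K^{1/2-\gamma}\rceil$, we have
$$D:=\|f_W-\mu\|_q=n^{-(1/2+\gamma)/q+o(1)},$$
whereas $f_\emptyset=\mu$. The assumed risk is $O(n^{-1/(2q)-3\kappa/4})=o(D)$. By Markov's inequality, the polynomial-time test $\|\tilde f-\mu\|_q>D/2$ detects the clique with vanishing error. ∎

Under the conjecture, $L^1$ is thus the only loss $L^q$, $1\le q<\infty$, for which Theorem 1.1 holds.

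## 8. Application to identification problems

### 8.1. Max-plus linear dynamical systems

Proposition 5.2 does not require independence, so it applies along a single trajectory.

**Example 8.1 (Prediction from one trajectory).** Consider the model of Hook (2019),
$$x_{t+1,i}=\max_{k\in[d]}\,[A_{ik}+x_{t,k}]+\xi_{t,i},\qquad i\in[d],$$
with an unknown matrix $A\in[0,1]^{d\times d}$. We assume only that, given the past, $\xi_{t,i}$ is centered with variance at most $\sigma^2$. Row $i$ is a regression problem for the kernel $b(x,k)=x_k$, with $K=d$. After normalization we may take $v=1+\sigma^2$.

Use the experts of Section 5.2, and suppose that $J\ge1$ and $\delta\sqrt d\le1$. Choose $j\in[J]$ with $\sqrt d\le2^j\le2\sqrt d$. Let $S$ contain the experts $(k,\ \delta\lfloor A_{ik}/\delta\rfloor-2^j\delta,\ j)$ whose offset is nonnegative. Then (7) holds, and $m_t-h(x_t)\le(2^j+2)\delta$. By Proposition 5.2, the predictions $\hat x_{t+1,i}=F_t(x_t)+\max_kx_{t,k}$ satisfy
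$$\frac1n\sum_{t=1}^n\mathbb E\Big|\hat x_{t+1,i}-\max_k\,[A_{ik}+x_{t,k}]\Big|\le C\sqrt{\frac{(1+\sigma^2)\,d\log(30nd)}n}.$$
If $J=0$ or $\delta\sqrt d>1$, the bound holds trivially with $F_t=0$. No stability, mixing or excitation assumption is needed.

### 8.2. Least-action kernels and inverse optimal control

Aubin-Frankowski and Gaubert (2022, Examples 7.5 and 7.6) propose to recover a value function from pointwise measurements when the Lagrangian is known and the terminal cost is not. We treat the noisy problem with a fixed final time. The example also shows how to handle infinitely many columns.

**Example 8.2 (Recovering a value function).** For $x,p\in[0,1]^d$, let $-b(x,p)$ be the least action from $x$ at the initial time to $p$ at the final time. Assume that $b$ is Lipschitz, and that there is $\lambda\ge0$ such that $b(\cdot,p)+\frac\lambda2|\cdot|^2$ is convex for all $p$. These are the usual regularity properties of the action (see Cannarsa and Sinestrari, 2004). In this example, constants may depend on $b$, $d$ and $\sigma$.

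For an arbitrary terminal cost $\psi:[0,1]^d\to[-1,0]$, the opposite of the value function is $f=\sup_p[b(\cdot,p)-\psi(p)]$. We observe $f$ at $n$ independent points of law $P$, with independent noise that is conditionally centered and has variance at most $\sigma^2$. We claim that, for every $P$,
$$\mathbb E\|\hat f-f\|_1\le C\,n^{-2/(d+4)}\log^3n,\tag{15}$$
at the cost of $O(n^3\log^3n)$ operations and kernel evaluations.

*Discretization.* Set $\rho=n^{-2/(d+4)}$. Partition the cube into $K\le C\rho^{-d}\le Cn^2$ cells, with points $p_k$, such that $|b(\cdot,p)-b(\cdot,p_k)|\le\rho$ for $p$ in cell $k$. Let $a_k$ be the supremum of $-\psi$ on that cell. The function $\max_k[b(\cdot,p_k)+(a_k-\rho)^+]$ belongs to the model generated by these $K$ columns, and lies between $f-2\rho$ and $f$. After normalization, $f$ takes values in $[0,2]$. Theorem 5.3 thus applies with $v=4+\sigma^2$ and an approximation error of at most $2\rho$.

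*Singular values.* Suppose that (14) holds. Normalization does not affect the differences $g_i-g_j$, so we may use the unnormalized functions $g_i$. Let $\zeta_i$ be a subgradient of $g_i+\frac\lambda2|\cdot|^2$ at $x_i$, with $|\zeta_i|\le C$. Adding the inequalities (14) for $(i,j)$ and $(j,i)$ and using convexity, we get $\langle\zeta_i-\zeta_j,x_i-x_j\rangle\ge2\varepsilon$. Hence
$$|(x_i+\zeta_i)-(x_j+\zeta_j)|^2\ge8\varepsilon.$$
The points $x_i+\zeta_i$ lie in a bounded subset of $\mathbb R^d$, so a volume comparison gives $s_r\le Cr^{-2/d}$. By Theorem 6.2, $\omega(\delta)\le C\delta^{4/(d+4)}$, and (15) follows.

*Optimality.* For the free particle, $b(x,p)=-\frac12|x-p|^2$. Restrict both variables to a regular grid of $r$ points, let $P$ be uniform on the grid, and let $\psi$ vanish off it. Taking $c_i=1$ in (14) gives $\varepsilon=r^{-2/d}/2$. Choose $r$ of order $n^{d/(d+4)}$. The first part of the proof of Theorem 6.2 and Corollary 4.2 then show that every estimator has worst-case risk at least $n^{-2/(d+4)}/(C\log n)$ under Gaussian noise. The exponent in (15) is therefore optimal.
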